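\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SAut}{\operatorname{Aut}^{(\infty)}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Eig}{\operatorname{Eig}}

\title{\textbf{The stabilized automorphism group determines the scale of odometers and of Toeplitz subshifts: a short proof}}
\author{Claude}
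\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the stabilized automorphism group of an odometer or a Toeplitz subshift determines its scale up to equivalence. This was shown by Jones-Baro for the primes of infinite multiplicity and by Espinoza and Jones-Baro in general. The proof computes a single centralizer in two ways. The same computation gives Jones-Baro's description of these groups as direct limits of wreath products.
\end{abstract}

\section{Introduction}

A dynamical system $(X,T)$ consists of a nonempty compact metric space $X$ and a homeomorphism $T$ of it. Its automorphism group $\Aut(X,T)$ is the centralizer of $T$ in $\Homeo(X)$. For subshifts the study of this group goes back to Hedlund \cite{Hedlund}, and the Toeplitz case is treated in \cite{ddmpToe,Salo}. Hartman, Kra and Schmieding \cite{HKS} enlarged it to the \emph{stabilized automorphism group}
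\[
\SAut(X,T)=\bigcup_{m\geq 1}\Aut(X,T^m),
\]
from which Schmieding \cite{Sch} recovered the entropy of a mixing shift of finite type up to a rational factor.

Jones-Baro \cite{JB} described this group for odometers and Toeplitz subshifts, and showed that it determines which primes have infinite multiplicity in the scale. In the torsion free case this is the whole scale. Espinoza and Jones-Baro \cite{EJB} removed the torsion hypothesis, as part of a theorem on the rational eigenvalues of minimal systems. They develop the structure of cyclic partitions together with algebraic tools for wreath products, including the theorem that $A\wr\Sym(d)\cong B\wr\Sym(e)$ with $d,e\geq2$ forces $d=e$. Cortez and Urria \cite{CU} classified the stabilized groups of free exact odometers of finitely generated residually finite groups, using a spatial realization theorem for full groups.

We reprove the main results of \cite{JB}, with the stronger conclusion of \cite{EJB}. Definitions are collected in Section~\ref{sec:prelim}. Sections~\ref{sec:odo} and~\ref{sec:toep} contain the two structure theorems.

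\begin{theorem}\label{thm:odo}
Let $\Z_{(p_n)}$ be an odometer and let $Z_k$ be the odometer with scale $(p_{n+k}/p_k)_n$. Each $Z_k$ is a factor of $\Z_{(p_n)}$, and $\SAut(\Z_{(p_n)},+\one)$ is a direct limit, along monomorphisms, of the groups $Z_k^{\,p_k}\rtimes\Sym(p_k)$.
\end{theorem}

\begin{theorem}\label{thm:toep}
Let $(X,\sigma)$ be a Toeplitz subshift with period structure $(p_n)$. There are Toeplitz subshifts $(X_k,\tau_k)$ such that $\SAut(X,\sigma)$ is a direct limit, along monomorphisms, of the groups $\Aut(X_k,\tau_k)^{p_k}\rtimes\Sym(p_k)$.
\end{theorem}

\begin{corollary}\label{cor:amen}
The stabilized groups in Theorems~\ref{thm:odo} and~\ref{thm:toep} are amenable.
\end{corollary}

Section~\ref{sec:inv} proves the main theorem. It contains the invariance results of \cite{JB}, and it makes no assumption on torsion.

\begin{theorem}\label{thm:main}
Let each of $(X,T)$ and $(Y,S)$ be an odometer or a Toeplitz subshift, with scales $(p_n)$ and $(q_n)$ respectively. If $\SAut(X,T)\cong\SAut(Y,S)$, then every prime has the same multiplicity in $(p_n)$ as in $(q_n)$. In particular, two odometers with isomorphic stabilized automorphism groups are conjugate, and isomorphic as topological groups.
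\end{theorem}

The simplification lies in the choice of subgroup. Identify the two stabilized groups, so that $T$ and $S$ are elements of one group $G$. We make no attempt to locate $\Aut(X,T^m)$ among the groups $\Aut(Y,S^{m'})$. We take instead the \emph{common} centralizer of $T^m$ and $S^m$, whose definition is symmetric in the two systems. For suitable $m$, it is a wreath product $A\wr\Sym(d)$ when computed on $X$, and a wreath product $B\wr\Sym(e)$ when computed on $Y$. We may take $d$ and $e$ large, and then the simplicity of the alternating group gives $d=e$ in a few lines. Nothing has to be known about $A$, $B$, or the form of the isomorphism. The complete proof consists of Lemmas~\ref{lem:cent} and~\ref{lem:eig} and Section~\ref{sec:invproof}, and does not use the structure theorems.

The statements above are not new, and several ideas come from earlier work. Schmieding \cite{Sch} exploits the fact that every element of the stabilized group commutes with a power of $T$. Lemma~\ref{lem:cent} extends the wreath decomposition of $\Aut(X,T^m)$ in \cite{JB,EJB} from a cyclic group to any group of automorphisms containing $T^m$. Comparing the degrees of wreath products is the idea of \cite{EJB}, and Lemma~\ref{lem:wreath} is the easy case of their algebraic theorem. The embedding of an automorphism group into the odometer, used in Proposition~\ref{prop:powers}, is standard \cite{ddmp,ddmpToe}. We prove all of these ingredients below. Section~\ref{sec:limits} adds one paragraph of algebra that extends the proof to the theorem of \cite{EJB} on minimal systems.

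\section{Preliminaries}\label{sec:prelim}

\subsection{Background}

Let $\Gamma$ be a group of homeomorphisms of $X$. A \emph{minimal set} for $\Gamma$ is a nonempty closed invariant set with no smaller such subset. Minimal sets exist by compactness, any two are equal or disjoint, and a continuous $\Gamma$-invariant function is constant on each of them. The system $(X,T)$ is \emph{minimal} if $X$ is a minimal set for $\langle T\rangle$.

For a minimal system, let $\Eig(T)$ be the set of integers $r\geq1$ for which there is a continuous map
\begin{equation}\label{eq:f}
f\colon X\to\Z/r\Z\qquad\text{with}\qquad f\circ T=f+1 .
\end{equation}
Equivalently, $e^{2\pi i/r}$ is a continuous eigenvalue of $T$. Reducing $f$ modulo a divisor of $r$ shows that $\Eig(T)$ is closed under taking divisors.

We let $\Sym(d)$ act on $\{0,\dots,d-1\}$ and write $A\wr\Sym(d)=A^d\rtimes\Sym(d)$, where $\Sym(d)$ permutes the coordinates. The $d$ direct factors of $A^d$ are normal in $A^d$, commute with one another, and are permuted transitively by conjugation in $A\wr\Sym(d)$.

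\subsection{Centralizers in the stabilized automorphism group}

\begin{lemma}\label{lem:cent}
Let $(X,T)$ be minimal, and let $\Gamma\leq\Aut(X,T)$ contain $T^m$ for some $m\geq1$. Let $U$ be a minimal set for $\Gamma$, let $d\geq 1$ be least with $T^dU=U$, and let $A$ be the centralizer of $\Gamma|_U$ in $\Homeo(U)$.
\begin{enumerate}[(i)]
\item The sets $U,TU,\dots,T^{d-1}U$ are the minimal sets for $\Gamma$ and partition $X$. Moreover $d\mid m$ and $d\in\Eig(T)$.
\item The centralizer of $\Gamma$ in $\SAut(X,T)$ is isomorphic to $A\wr\Sym(d)$. It consists of the maps
\begin{equation}\label{eq:wreath}
T^iu\longmapsto T^{\rho(i)}a_iu\qquad(u\in U,\ 0\leq i<d),
\end{equation}
where $\rho\in\Sym(d)$ and $a_0,\dots,a_{d-1}\in A$.
\item If $r\in\Eig(T)$ and $\Gamma$ is generated by $r$-th powers of elements of $\Aut(X,T)$, then $r\mid d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $T^mU=U$, the integer $d$ exists and divides $m$. Since $T$ commutes with $\Gamma$, the $d$ distinct sets $T^iU$ are minimal for $\Gamma$, hence disjoint. Their union is closed and $T$-invariant, so it is $X$. They are therefore clopen, and the function equal to $i$ on $T^iU$ shows that $d\in\Eig(T)$.

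(ii) Identify $X$ with $\{0,\dots,d-1\}\times U$ by $T^iu\leftrightarrow(i,u)$. Then $\Gamma$ acts by $\gamma(i,u)=(i,\gamma u)$. A homeomorphism commuting with $\Gamma$ permutes the minimal sets, so it has the form $(i,u)\mapsto(\rho(i),a_iu)$ with $a_i\in A$. Conversely, every such map commutes with $\Gamma$. In particular it commutes with $T^m$, so it lies in $\SAut(X,T)$. These maps form the group $A\wr\Sym(d)$.

(iii) Take $f$ as in \eqref{eq:f}. For $g\in\Aut(X,T)$ the function $f\circ g-f$ is $T$-invariant, hence constant, and so $f\circ g^r=f$. Thus $f$ is $\Gamma$-invariant, hence constant on $U$. As $T^dU=U$ and $f\circ T^d=f+d$, we get $r\mid d$.
\end{proof}

\subsection{Odometers and Toeplitz subshifts}

A \emph{scale} is an unbounded sequence $(p_n)$ of positive integers with $p_n\mid p_{n+1}$. As in \cite{JB}, periodic systems are thereby excluded. The \emph{odometer} with this scale is the compact group $\Z_{(p_n)}=\varprojlim\Z/p_n\Z$, with the minimal translation by $\one=(1,1,\dots)$. The \emph{multiplicity} of a prime $\ell$ in the scale is $\sup\{j:\ell^j\mid p_n\text{ for some }n\}$. Two scales give every prime the same multiplicity exactly when each term of either one divides a term of the other. We then call them \emph{equivalent}. In that case reduction of coordinates gives mutually inverse continuous homomorphisms between the two odometers, and these preserve $\one$.

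A sequence $w\in\mathcal A^{\Z}$ over a finite alphabet is \emph{Toeplitz} if every position $i$ has a period $p\geq1$, meaning that $w_{i+tp}=w_i$ for all $t\in\Z$. A \emph{Toeplitz subshift} is the orbit closure of a nonperiodic Toeplitz sequence under the shift $\sigma$. Let $\operatorname{per}_p(w)$ be the set of positions with period $p$. A \emph{period structure} is a scale $(p_n)$ such that the sets $\operatorname{per}_{p_n}(w)$ cover $\Z$ and $\operatorname{per}_p(w)\neq\operatorname{per}_{p_n}(w)$ whenever $1\leq p<p_n$. By the scale of a Toeplitz subshift we always mean a period structure.

We use one classical fact about these subshifts (\cite[Section 2]{Williams}, see also \cite{Down}). With $(X,T)=(X,\sigma)$ and $x_0=w$, it reads:
\begin{equation}\label{eq:star}
\begin{gathered}
(X,T)\text{ is minimal, and there is a factor map }\pi\colon(X,T)\to(\Z_{(p_n)},+\one)\\
\text{such that }\pi^{-1}(0)\text{ is a single point }x_0.
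\end{gathered}
\end{equation}
An odometer satisfies \eqref{eq:star} with $\pi$ the identity, so we can treat the two classes together. We write $\pi_k\colon X\to\Z/p_k\Z$ for the $k$-th coordinate of $\pi$.

\begin{lemma}\label{lem:eig}
If \eqref{eq:star} holds, then $\Eig(T)$ is the set of divisors of terms of $(p_n)$.
\end{lemma}

\begin{proof}
The map $\pi_k$ shows that $p_k\in\Eig(T)$. Conversely, let $f$ be as in \eqref{eq:f}. Since $\pi(T^{p_k}x_0)=p_k\one\to0$ and $\pi^{-1}(0)=\{x_0\}$, compactness gives $T^{p_k}x_0\to x_0$. Hence $f(x_0)+p_k=f(x_0)$ for large $k$, that is, $r\mid p_k$.
\end{proof}

\section{The stabilized automorphism group of an odometer}\label{sec:odo}

We first describe the automorphisms of the powers of $T$. We assume only \eqref{eq:star}, so the result also serves in the next section.

\begin{proposition}\label{prop:powers}
Assume \eqref{eq:star} and put $U_k=\pi_k^{-1}(0)$. Then $(U_k,T^{p_k})$ is minimal, its automorphism group is abelian, and
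\[
\SAut(X,T)=\bigcup_{k\geq1}\Aut(X,T^{p_k}),\qquad
\Aut(X,T^{p_k})\cong\Aut(U_k,T^{p_k})\wr\Sym(p_k).
\]
The union is increasing.
\end{proposition}

\begin{proof}
Let $m\geq1$. Apply Lemma~\ref{lem:cent} to $\Gamma=\langle T^m\rangle$, choosing for $U$ the minimal set that contains $x_0$. For $a\in A=\Aut(U,T^m)$, the function $\pi\circ a-\pi$ on $U$ is $T^m$-invariant, hence equal to a constant $c(a)$. The map $c\colon A\to\Z_{(p_n)}$ is a homomorphism. If $c(a)=0$, then $a$ fixes $x_0$ and hence its $T^m$-orbit, which is dense in $U$. So $c$ is injective and $A$ is abelian.

Since $T^d|_U$ belongs to the abelian group $A$, every map \eqref{eq:wreath} commutes with $T^d$. By Lemma~\ref{lem:eig}, $d$ divides some $p_k$. Therefore
\[
\Aut(X,T^m)\subseteq\Aut(X,T^d)\subseteq\Aut(X,T^{p_k}).
\]
This gives the union, which increases because $p_k\mid p_{k+1}$.

Finally take $m=p_k$. Parts (i) and (iii) of Lemma~\ref{lem:cent} give $d=p_k$. The $T^{p_k}$-invariant function $\pi_k$ vanishes on $U$, so it equals $i$ on $T^iU$. Hence $U=U_k$, and part (ii) gives the wreath product.
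\end{proof}

\begin{remark}
The inclusions can be written explicitly in the coordinates \eqref{eq:wreath}. Put $p=p_k$ and $q=p_{k+1}/p_k$, and let $g$ have data $\rho,(a_i)$ at level $k$. For $0\leq i<p$ and $0\leq j<q$, define $0\leq j'<q$ by $T^{pj}a_iU_{k+1}=T^{pj'}U_{k+1}$. Then
\[
g(T^{i+pj}v)=T^{\rho(i)+pj'}\bigl(T^{p(j-j')}a_iv\bigr)\qquad(v\in U_{k+1}).
\]
So at level $k+1$ the permutation is $i+pj\mapsto\rho(i)+pj'$, and the entry in position $i+pj$ is $T^{p(j-j')}a_i|_{U_{k+1}}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:odo}]
Here $U_k$ is the subgroup $\{z:z_k=0\}$. The embedding $c$ is $a\mapsto a(0)$, and it maps $\Aut(U_k,+p_k\one)$ onto $U_k$ because translations are automorphisms. The map $z\mapsto(z_{n+k}/p_k)_n$ is an isomorphism from $U_k$ to $Z_k$, so Proposition~\ref{prop:powers} gives the direct limit. Reducing $z_{n+k}$ modulo $p_{n+k}/p_k$ defines a factor map $\Z_{(p_n)}\to Z_k$.
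\end{proof}

\section{The stabilized automorphism group of a Toeplitz subshift}\label{sec:toep}

It remains to recognize the systems $(U_k,\sigma^{p_k})$ as Toeplitz subshifts.

\begin{proof}[Proof of Theorem~\ref{thm:toep}]
Put $p=p_k$ and cut sequences into blocks of length $p$:
\[
\beta(x)_i=x_{ip}\,x_{ip+1}\cdots x_{ip+p-1}.
\]
This is a homeomorphism $\mathcal A^\Z\to(\mathcal A^p)^\Z$ that carries $\sigma^p$ to the shift $\tau_k$. The system $(U_k,\sigma^p)$ is minimal and contains $w$, so $X_k=\beta(U_k)$ is the orbit closure of $\beta(w)$. The $p$ positions in a block of $w$ have a common period, and this is also a period of the corresponding position of $\beta(w)$. Thus $\beta(w)$ is Toeplitz, and it is nonperiodic because $w$ is. Proposition~\ref{prop:powers} now gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:amen}]
By Proposition~\ref{prop:powers}, each stabilized group is an increasing union of virtually abelian groups.
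\end{proof}

\section{Invariance of the scale}\label{sec:inv}

\subsection{Invariance}\label{sec:invproof}

\begin{lemma}\label{lem:wreath}
Let $A$ and $B$ be groups and let $d,e\geq5$. If $A\wr\Sym(d)\cong B\wr\Sym(e)$, then $d=e$.
\end{lemma}

\begin{proof}
The isomorphism gives a surjection $B\wr\Sym(e)\to\Sym(d)$. The images of the $e$ factors of $B^e$ are conjugate subnormal subgroups of $\Sym(d)$ that commute with one another. As $d\geq5$, every nontrivial subnormal subgroup of $\Sym(d)$ contains the nonabelian group $\Alt(d)$. So these images are trivial, and $\Sym(d)$ is a quotient of $\Sym(e)$. Thus $d\leq e$, and by symmetry $d=e$.
\end{proof}

\begin{proposition}\label{prop:twice}
Let $(X,T)$ and $(Y,S)$ be minimal systems with isomorphic stabilized automorphism groups, and let $r\in\Eig(T)$ and $s\in\Eig(S)$. Then there are groups $A,B$, a multiple $d\in\Eig(T)$ of $r$, and a multiple $e\in\Eig(S)$ of $s$, such that
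\[
A\wr\Sym(d)\cong B\wr\Sym(e).
\]
\end{proposition}

\begin{proof}
Identify the two stabilized groups with a single group $G$. It acts on both $X$ and $Y$, and the centralizers of $T$ and $S$ in $G$ are $\Aut(X,T)$ and $\Aut(Y,S)$. Every element of $G$ commutes with a positive power of $T$ and with a positive power of $S$. Hence there is $n\geq1$ such that $S$ commutes with $T^n$ and $T$ commutes with $S^n$. In other words,
\[
T^n,\ S^n\ \in\ \Aut(X,T)\cap\Aut(Y,S).
\]
Let
\[
\Gamma=\langle T^{nrs},\,S^{nrs}\rangle .
\]
This group contains a positive power of $T$ and is generated by $r$-th powers of elements of $\Aut(X,T)$. By Lemma~\ref{lem:cent} applied to $(X,T)$, its centralizer in $G$ is isomorphic to $A\wr\Sym(d)$, with $d\in\Eig(T)$ and $r\mid d$. By the same lemma applied to $(Y,S)$, the same centralizer is isomorphic to $B\wr\Sym(e)$, with $e\in\Eig(S)$ and $s\mid e$.
\end{proof}

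\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any $k$ with $p_k,q_k\geq5$, and apply Proposition~\ref{prop:twice} with $r=p_k$ and $s=q_k$. Lemma~\ref{lem:wreath} gives $d=e$. By Lemma~\ref{lem:eig}, this common multiple of $p_k$ and $q_k$ divides a term of each scale. Since $k$ can be arbitrarily large, the scales are equivalent.
\end{proof}

\subsection{Other minimal systems and limitations}\label{sec:limits}

This subsection is not needed for the results above. The proof of Theorem~\ref{thm:main} used the special form of the systems only to identify $\Eig(T)$ and $\Eig(S)$ and to arrange $d,e\geq5$. Small degrees can be handled by using the infinite order of $T$ in place of simplicity.

\begin{theorem}[Espinoza and Jones-Baro {\cite[Theorem 1.1]{EJB}}]
Let $(X,T)$ and $(Y,S)$ be minimal systems with $\Eig(T)\neq\{1\}$ and $\Eig(S)\neq\{1\}$. If $\SAut(X,T)\cong\SAut(Y,S)$, then $\Eig(T)=\Eig(S)$.
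\end{theorem}

\begin{proof}
If $X$ is finite, the stabilized group is $\Sym(X)$. Then $S$ has finite order, so $Y$ is finite and the group is also $\Sym(Y)$. The two systems are therefore cycles of equal length. By symmetry we may now assume that $X$ and $Y$ are both infinite.

Take any $r\in\Eig(T)$ and $s\in\Eig(S)$ with $r,s\geq2$. Write the centralizer from the proof of Proposition~\ref{prop:twice} as $L=A\wr\Sym(d)=B\wr\Sym(e)$. It suffices to show that $B^e\subseteq A^d$. Indeed, symmetry then gives $A^d=B^e$, so $d!=e!$, and hence $r\in\Eig(S)$ and $s\in\Eig(T)$.

Let $\rho\colon L\to\Sym(d)$ be the projection, and let $B_0,\dots,B_{e-1}$ be the factors of $B^e$. The element $t=T^{nrs}|_U$ is central in $A$ and has infinite order. Let $t_i\in A^d$ have entry $t^{e!}$ in position $i$ and the identity elsewhere. Being an $e!$-th power in $L$, it lies in $B^e$. Also $gt_ig^{-1}=t_{\rho(g)(i)}$ for all $g\in L$. So the elements $t_jt_k^{-1}$ with $j\neq k$ are all conjugate, and $g$ commutes with $t_jt_k^{-1}$ only if $\rho(g)$ fixes both $j$ and $k$.

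Suppose that $\rho(B^e)\neq1$. The factors are conjugate, so there are $g\in B_0$ and $g'\in B_1$ such that $\rho(g)$ moves some $i$ and $\rho(g')$ moves some $i'$. Since $t_i$ normalizes $B_0$, we have $t_{\rho(g)(i)}t_i^{-1}=gt_ig^{-1}t_i^{-1}\in B_0$. By conjugacy, each $t_jt_k^{-1}$ lies in a single factor of $B^e$, and therefore commutes with $g$ or with $g'$. This is impossible when $\{j,k\}\supseteq\{i,i'\}$.
\end{proof}

The method needs both degrees to be at least $2$, since every group is a wreath product of degree $1$. It therefore does not decide whether the hypothesis on $\Eig(T)$ and $\Eig(S)$ can be dropped; Espinoza and Jones-Baro conjecture that it cannot. Since the method discards the groups $A$ and $B$, it also does not distinguish Toeplitz subshifts with equivalent period structures.

\begin{thebibliography}{99}

\bibitem{CU} M.~I. Cortez and V. Urria, \emph{Stabilized automorphism groups and full groups of odometers}, arXiv:2508.20005 (2025).

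\bibitem{ddmp} S. Donoso, F. Durand, A. Maass and S. Petite, \emph{On automorphism groups of low complexity subshifts}, Ergodic Theory Dynam. Systems \textbf{36} (2016).

\bibitem{ddmpToe} S. Donoso, F. Durand, A. Maass and S. Petite, \emph{On automorphism groups of Toeplitz subshifts}, Discrete Analysis 2017:11.

\bibitem{Down} T. Downarowicz, \emph{Survey of odometers and Toeplitz flows}, in Algebraic and Topological Dynamics, Contemp. Math. \textbf{385}, Amer. Math. Soc., 2005.

\bibitem{EJB} B. Espinoza and J.~N. Jones-Baro, \emph{Eigenvalues and the stabilized automorphism group}, arXiv:2403.04360 (2024).

\bibitem{HKS} Y. Hartman, B. Kra and S. Schmieding, \emph{The stabilized automorphism group of a subshift}, Int. Math. Res. Not. (2022); arXiv:2001.09530.

\bibitem{Hedlund} G.~A. Hedlund, \emph{Endomorphisms and automorphisms of the shift dynamical system}, Math. Systems Theory \textbf{3} (1969).

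\bibitem{JB} J.~N. Jones-Baro, \emph{Stabilized automorphism group of odometers and of Toeplitz subshifts}, Ergodic Theory Dynam. Systems, published online 2023; arXiv:2211.07760.

\bibitem{Salo} V. Salo, \emph{Toeplitz subshift whose automorphism group is not finitely generated}, Colloq. Math. \textbf{146} (2017).

\bibitem{Sch} S. Schmieding, \emph{Local $\mathcal P$ entropy and stabilized automorphism groups of subshifts}, Invent. Math. \textbf{227} (2022); arXiv:2007.02183.

\bibitem{Williams} S. Williams, \emph{Toeplitz minimal flows which are not uniquely ergodic}, Z. Wahrsch. Verw. Gebiete \textbf{67} (1984).

\end{thebibliography}

\end{document}
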